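# The minimax regret of online LQR for every log-concave noise law

Claude

*Autonomous unpublished manuscript*

**Abstract.** The optimal regret for controlling a fully unknown linear system with quadratic cost is of order $\sqrt T$ when the noise has finite Fisher information. This excludes uniform, truncated Gaussian and exponential noise. We determine the minimax regret, up to constant factors, for every log-concave noise law in every dimension. It is $\sum_{t\le T}\omega(1/t)$, where $\omega$ is the Hellinger modulus of the noise. For uniform noise on any convex body, the rate is $\log T$. We also give policies that need little knowledge of the noise law, and we show that sufficiently singular one-sided noise permits bounded regret. The upper bounds extend the bin-minimum method that Gruber and Jirak used for autoregressions with irregular innovations.

## 1. The problem and the results

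Consider
$$x_{t+1}=Ax_t+Bu_t+w_t,\qquad x_1=0,\quad x_t\in\mathbb R^d,\quad u_t\in\mathbb R^m,$$
where the $w_t$ are i.i.d. with density $f$, mean zero and finite moments of all orders.

The unknown pair $\theta=(A,B)$ lies in a known compact set $\Theta\subset\mathbb R^{d\times(d+m)}$ with nonempty interior. As usual, a gain $K^\circ$ is given such that $A+BK^\circ$ is stable (has spectral radius below 1) throughout $\Theta$. For example, $\Theta$ can be any sufficiently small ball around a stabilizable pair.

A policy $\pi$ chooses $u_t$ from $x_1,\dots,x_t$ and independent randomization. Fix $Q,R\succ0$, and let $J_\theta$ be the optimal average cost when $\theta$ is known. Define
$$\mathrm{Reg}_T(\pi,\theta)=\mathbb E_\theta\sum_{t=1}^T\big(x_t^\top Qx_t+u_t^\top Ru_t\big)-TJ_\theta,\qquad \mathcal R_T=\inf_\pi\sup_{\theta\in\Theta}\mathrm{Reg}_T(\pi,\theta).$$

### Previous results

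Regret $\tilde O(\sqrt T)$ was obtained in [1, 3, 14]. Simchowitz and Foster [17] and Cassel, Cohen and Koren [2] proved $\Omega(\sqrt T)$ lower bounds for Gaussian noise. Ziemann and Sandberg [22] developed lower bounds based on Fisher information. Liu [13] recently classified the local minimax rates, with lower bounds that assume $\nabla\sqrt f\in L^2$. Logarithmic or polylogarithmic regret is known under structural assumptions on the dynamics or the cost [2, 10, 13, 18].

For noise with sharp edges, identification can be faster. Set-membership estimation has error $\tilde O(1/n)$ for uniform noise on a box or polytope [12, 19], and the order $1/n$ is optimal for boxes [21]. For the Euclidean ball, the bound in [19] is $\tilde O(n^{-2/(d+1)})$. Xu and Li [20] obtained an $O(\log T)$ upper bound for linear contextual bandits with known sharp noise bounds.

These results leave the minimax regret of LQR open when the Fisher information is infinite. For fully unknown $(A,B)$ on a general set $\Theta$, I know of no earlier $o(\sqrt T)$ upper bound for any noise density, and of no lower bound covering uniform noise.

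### New results

Define
$$h(v)^2=1-\int\sqrt{f(x)f(x-v)}\,dx,\qquad \omega(\varepsilon)=\sup\{|v|:|v|\le1,\ h(v)^2\le\varepsilon\},$$
$$S_T=\sum_{t=1}^T\omega(1/t).$$
The function $\omega$ is the Hellinger modulus [6] of the location family. We use the following condition.

**(C)** There are $c_0\in(0,1]$ and an even convex function $\varphi:\mathbb R^d\to[0,\infty]$, with $\varphi(0)=0$, such that $c_0\min(\varphi,1)\le h^2\le\varphi$.

Constants $c,C>0$ may change from line to line. They may depend on $f,\Theta,K^\circ,Q,R$, but not on $T$ or on $\theta\in\Theta$.

**Theorem 1.** Suppose that $f$ is log-concave, or more generally satisfies (C). Then, for all sufficiently large $T$,
$$cS_T\le\mathcal R_T\le CS_T.$$
A single policy, which does not know $T$, attains the upper bound.

**Corollary 2.** For log-concave $f$ and large $T$, we have $c\log T\le\mathcal R_T\le C\sqrt T$. If $f$ has finite Fisher information in some direction, then $\mathcal R_T\asymp\sqrt T$. Otherwise $\mathcal R_T=o(\sqrt T)$. In every dimension, the following rates hold.

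| Centered noise | Order of $\mathcal R_T$ |
|---|---|
| Uniform, or truncated Gaussian, on any convex body | $\log T$ |
| Independent exponential coordinates | $\log T$ |
| Independent Gamma coordinates of shape $1<a<2$ | $T^{1-1/a}$ |
| Independent Gamma coordinates of shape $2$ | $\sqrt{T/\log T}$ |
| Independent Gamma coordinates of shape $a>2$ | $\sqrt T$ |

The policy in Theorem 1 uses $f$. Much less information often suffices.

**Theorem 3.** In each case below, a policy that does not know $T$ attains the stated regret, uniformly over $\Theta$ and for all $T\ge2$.

**(a) One-sided noise.** A basis $\nu_1,\dots,\nu_d$ of $\mathbb R^d$ and an exponent $a>0$ are known. There are unknown endpoints $e_i$ such that $\nu_i^\top w\ge e_i$ and $\mathbb P(\nu_i^\top w\le e_i+u)\ge cu^a$ for $0\le u\le1$. Then estimation by linear programming gives regret at most $C\sum_{t\le T}t^{-1/a}$. This is bounded when $a<1$.

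**(b) Known convex support.** The density vanishes outside a known convex body $W$ and is bounded below by a positive constant on $W$. Then set-membership estimation gives regret at most $C\log T$.

**(c) Unknown law.** The noise has independent log-concave coordinates with unknown laws. Then the regret is at most $C(\log T)^4S_T$.

Beyond the stated information, these policies depend on $f$ only through two tuning constants. One choice works for any family of densities with bounded first moments and bounded $L^s$ norms, for some $s>1$. In (c), it therefore suffices to know positive lower and upper bounds on the variances.

### Method and credit

Gruber and Jirak [8], building on [11], bound the error of a linear-programming estimator by a maximum, over finitely many bins, of the smallest innovation-to-regressor ratio in each bin. Their argument needs no stationary approximation, which makes it suitable for a changing controller. We place the bins in regressor space. Bin membership is then predictable, so the innovations in each bin form an i.i.d. sample.

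Heuristically, exploration of amplitude $\sigma$ for $n$ steps gives parameter error $\omega(1/n)/\sigma$. The loss per step is then $\sigma^2+\omega(1/n)^2/\sigma^2$, which suggests the formula for $S_T$.

The policy combines certainty equivalence with decaying exploration [14, 17] and a fallback controller [2]. The lower bound uses the perturbations of [17] that are invisible under optimal feedback. Its main new step adds up the regret from different time scales, even though a policy can reuse earlier exploration.

## 2. Preliminaries

Matrix norms are operator norms, and $\mathbb B$ is the Euclidean unit ball. Epoch $k\ge0$ is $I_k=\{2^k,\dots,2^{k+1}-1\}$. All selections of minimizers or feasible points are made measurably.

For stabilizable $\theta$, let $P=P_\theta\succeq Q$ be the stabilizing Riccati solution, and put
$$H=R+B^\top PB,\qquad K=K_\theta=-H^{-1}B^\top PA,\qquad L=A+BK.$$
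We use the standard facts that $L$ is stable, that $J_\theta=\operatorname{tr}(P\operatorname{Cov}w)$, and that $P$ and $K$ are smooth on the open set of stabilizable pairs. They satisfy
$$P=Q+K^\top RK+L^\top PL,\qquad RK+B^\top PL=0.\tag{1}$$
Put $\eta_t=u_t-K_\theta x_t$. For any policy with finite expected cost, completing the square gives
$$\mathrm{Reg}_T=\sum_{t\le T}\mathbb E\,\eta_t^\top H\eta_t-\mathbb E\,x_{T+1}^\top Px_{T+1}.\tag{2}$$
On any compact set of stable matrices, $\|L^j\|\le C\lambda^j$ for some $\lambda<1$.

If a random vector $Z$ has a density, then
$$\sup_{|e|=1,\ y\in\mathbb R}\mathbb P(|e^\top Z-y|\le s)\to0\quad\text{as }s\downarrow0,\tag{3}$$
because a thin slab meets any fixed ball in a set of small volume.

For a convex body $W$ and $0\le s\le2$,
$$\operatorname{vol}(W\setminus(W+v))\ge c_W\min(|v|,1),\qquad \operatorname{vol}((W+s\mathbb B)\setminus W)\le C_Ws.\tag{4}$$
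For the first bound, take a ball in $W$ and integrate over the lines parallel to $v$ that meet the concentric ball of half the radius. The second bound follows from Steiner's formula.

Since $h(v)=2^{-1/2}\|\sqrt f-\sqrt{f(\cdot-v)}\|_2$, the function $h$ is continuous, even and subadditive. It is positive away from zero, because an integrable density cannot be periodic. Under (C), put
$$r(\varepsilon)=\sup\{|v|:\varphi(v)\le\varepsilon\},\qquad g_k=2^kr(2^{-k}).$$

**Lemma 4.** Every log-concave density satisfies (C). Under (C):

1. $h(sv)^2\le(|s|+4s^2)\varphi(v)$ for $s\in\mathbb R$.
2. $r(y\varepsilon)\le y\,r(\varepsilon)$ for $y\ge1$.
3. On $(0,1]$, we have $c\varepsilon\le r(\varepsilon)\le C\sqrt\varepsilon$ and $r\asymp\omega$.
4. $g_k\le g_{k+1}\le2g_k$, and $S_T\asymp\sum_{2^k\le T}g_k$.

*Proof.* Prékopa's theorem says that marginals of log-concave functions are log-concave. Thus, for log-concave $f$, the function $\varphi=-\log(1-h^2)$ is convex. It satisfies (C) with $c_0=1/2$.

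Part 1 follows from convexity when $|s|\le1$. Otherwise, take $j=\lceil|s|\rceil\le2|s|$ and use $h(sv)^2\le j^2h(sv/j)^2\le j^2\varphi(v)$. Part 2 also follows from convexity.

Continuity of $h$ gives $r(1)>0$, so $r(\varepsilon)\ge c\varepsilon$. If $0<|v|\le1$, the vector $\lceil1/|v|\rceil v$ has length in $[1,2]$, where $h$ is bounded below. Subadditivity gives $h(v)\ge c|v|$. Hence $\varphi(v)\ge c|v|^2$ on $\mathbb B$, and by convexity $\varphi(v)\ge c|v|$ outside it. This proves the upper bound on $r$. For small $\varepsilon$, we have $r(\varepsilon)\le\omega(\varepsilon)\le r(\varepsilon/c_0)$, which completes part 3.

Part 4 follows from parts 2 and 3 and the monotonicity of $r$. ∎

**Lemma 5.** Let $v_t$ be $\mathcal F_t$-measurable, where $w_t$ is $\mathcal F_{t+1}$-measurable and independent of $\mathcal F_t$. Put
$$Z=\prod_{t\le n}\frac{f(w_t-v_t)}{f(w_t)},\qquad V=\sum_{t\le n}h(v_t)^2.$$
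Then $\mathbb E[\sqrt Z e^V]\le1$. If $V\le\beta<1$ almost surely, then $\mathbb E\sqrt Z\ge1-\beta$ and $\mathbb E(1-\sqrt Z)^2\le2\beta$.

*Proof.* The $t$-th factor of $\sqrt Z$ has conditional mean $1-h(v_t)^2\le e^{-h(v_t)^2}$. This proves the first claim. If $V\le\beta$, then $\sqrt Z/\prod_t(1-h(v_t)^2)$ has mean one, and the denominator is at least $1-\beta$. The last claim follows because $\mathbb EZ\le1$. ∎

## 3. The lower bound in Theorem 1

Fix a policy with finite worst-case regret. No constant in this section depends on the policy.

### Step 1: removing the terminal term

Write $D_s(\theta)=\sum_{t\le s}\mathbb E_\theta|\eta_t|^2$. We claim that there is a constant $\ell$ such that, for $T>\ell$,
$$\mathrm{Reg}_T\ge cD_{T-\ell}(\theta)-C.\tag{5}$$
For $T-\ell\le s<T$, applying (2) at time $s$ gives
$$\mathrm{Reg}_T\ge cD_s-C\,\mathbb E|x_{s+1}|^2+c\sum_{t=s+1}^T\mathbb E|x_t|^2-C\ell.$$
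Since $x_{t+1}=Lx_t+B\eta_t+w_t$, we have $\mathbb E|x_t|^2\le C+C\sum_{i<t}\lambda^{t-i}\mathbb E|\eta_i|^2$. Therefore $\sum_{t=T-\ell+1}^s\mathbb E|x_t|^2\le C(\ell+D_s)$. Using half of the term $cD_s$ to cover this sum, we obtain
$$\mathrm{Reg}_T\ge cD_s+c\sum_{t=T-\ell+1}^T\mathbb E|x_t|^2-C\,\mathbb E|x_{s+1}|^2-C\ell,$$
with constants independent of $\ell$. Take $\ell\ge C/c$, and choose $s$ to minimize $\mathbb E|x_{s+1}|^2$. This proves (5).

### Step 2: invisible perturbations

Choose a closed ball $U\subset\Theta$ on which $A$ is invertible. Let $U'$ be the concentric ball of half the radius. By (1), $A=(I+BR^{-1}B^\top P)L$, so $L$ is invertible on $U$.

For $\Delta\in\mathbb R^{d\times m}$, define
$$\Psi_\Delta(\theta)=(A-\Delta K_\theta,\ B+\Delta).$$
Differentiate (1) in the direction $(-\Delta K,\Delta)$. Here $\dot L=B\dot K$. The first equation gives $\dot P=L^\top\dot PL$, so $\dot P=0$. The second then gives $\dot K=-H^{-1}\Delta^\top PL$. By Taylor's theorem, there is $\delta_0>0$ such that
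$$\|K_{\Psi_\Delta(\theta)}-K_\theta\|\ge c\|\Delta\|\qquad(\theta\in U',\ \|\Delta\|\le\delta_0).\tag{6}$$
The map $\Psi_\Delta$ is within $C\|\Delta\|$ of the identity in $C^1$. After decreasing $\delta_0$, it maps $U'$ injectively into $U$, with Jacobian at least $1/2$.

Under $\theta'=\Psi_\Delta(\theta)$, the dynamics are
$$x_{t+1}=Ax_t+Bu_t+\Delta\eta_t+w_t,\qquad \eta_t=u_t-K_\theta x_t.$$
We claim that, for every event $G$ determined by the first $n$ transitions and the randomization,
$$\mathbb E_\theta\sum_{t\le n}h(\Delta\eta_t)^2\le2^{-10}\quad\Longrightarrow\quad\mathbb P_{\theta'}(G)\ge\mathbb P_\theta(G)-\tfrac14.\tag{7}$$
This is a form of the Hellinger chain rule (compare [7]), which we prove directly.

Let $\tau$ be the first $t$ for which $\sum_{i\le t}h(\Delta\eta_i)^2>2^{-7}$. Markov's inequality gives $\mathbb P_\theta(\tau\le n)\le1/8$. Let $\mathbb Q$ be the law obtained by adding the shift $\Delta\eta_t$ only when $t<\tau$. By Lemma 5, the Hellinger affinity between $\mathbb Q$ and $\mathbb P_\theta$ is at least $1-2^{-7}$. Their total variation distance is therefore at most $\sqrt{2\cdot2^{-7}}=1/8$. Since $\mathbb Q$ and $\mathbb P_{\theta'}$ agree on $\{\tau>n\}$, (7) follows.

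### Step 3: one epoch

Put $E_k(\theta)=\sum_{t\in I_k}\mathbb E_\theta|u_t-K_\theta x_t|^2$. Let $k\ge1$, $\theta\in U'$ and $0<\|\Delta\|=\delta\le\delta_0$. Suppose the hypothesis of (7) holds with $n=2^{k+1}-1$. We show that
$$E_k(\theta)+E_k(\theta')\ge c2^k\delta^2.\tag{8}$$

Let $e$ be a top right singular vector of $K_{\theta'}-K_\theta$. By (3), there is a constant $s_0>0$ such that $\mathbb P_\theta(|e^\top x_t|\le s_0)\le1/16$ for $t\ge2$. By Markov's inequality, with probability at least $7/8$,
$$\sum_{t\in I_k}|(K_{\theta'}-K_\theta)x_t|^2\ge\Lambda:=2^{k-1}s_0^2\|K_{\theta'}-K_\theta\|^2.$$
If $E_k(\theta)\ge\Lambda/32$, then (8) follows from (6).

Otherwise, let $G$ be the event that the last display holds and $\sum_{I_k}|\eta_t|^2\le\Lambda/4$. Then $\mathbb P_\theta(G)\ge3/4$, so $\mathbb P_{\theta'}(G)\ge1/2$. On $G$, the triangle inequality gives $\sum_{I_k}|u_t-K_{\theta'}x_t|^2\ge\Lambda/4$. Hence $E_k(\theta')\ge\Lambda/8$, which proves (8).

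Now let a bar denote averaging over $\theta$ uniform on $U$. Put $\varepsilon_1=2^{-11}\operatorname{vol}U'/\operatorname{vol}U$. There is $c_*>0$ such that
$$\overline{\mathbb E}\sum_{t<2^{k+1}}h(\Delta\eta_t)^2\le\varepsilon_1\quad\Longrightarrow\quad\bar E_k\ge c_*2^k\delta^2.\tag{9}$$
Indeed, by Markov's inequality the hypothesis of (7) holds on at least half of $U'$. Integrate (8) over that set, and change variables by $\Psi_\Delta$ in the second term. Taking $\delta$ small in (9) also shows that $\bar E_k>0$.

### Step 4: adding the scales

Let $N$ be the largest integer with $2^{N+1}\le T-\ell$. Assume $N\ge2$, and put $D=\sum_{k\le N}\bar E_k$. Fix $1\le k\le N$ and $0\le j\le k$.

Choose $v_j$ with $\varphi(v_j)\le2^{-j}$ and $|v_j|=r(2^{-j})/2=2^{-j-1}g_j$. For a fixed unit vector $e\in\mathbb R^m$, set
$$\Delta=\delta\frac{v_j}{|v_j|}e^\top,\qquad \delta^2=\frac{2\bar E_k}{c_*2^k}.$$
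Lemma 4(1) gives
$$h(\Delta\eta)^2\le\frac{2\delta|\eta|}{g_j}+\frac{2^{j+4}\delta^2|\eta|^2}{g_j^2}.$$
The conclusion of (9) is false for this $\delta$. If $\delta\le\delta_0$, its hypothesis must therefore fail. By Cauchy–Schwarz within each epoch,
$$\varepsilon_1<\frac{2\delta}{g_j}\sum_{i\le k}\sqrt{2^i\bar E_i}+\frac{2^{j+4}\delta^2D}{g_j^2}.$$
One of the two terms exceeds $\varepsilon_1/2$. Substituting $\delta$ and using $\bar E_k\le D$ gives
$$g_j\le C\sum_{i\le k}2^{-(k-i)/2}\sqrt{\bar E_i\bar E_k}+C2^{-(k-j)/2}D.\tag{10}$$
If $\delta>\delta_0$, then $\bar E_k\ge c2^k\ge cg_j$, so (10) still holds.

Apply (10) to the pairs $(j,k)=(N-2s,\,N-s)$ for $0\le s\le N/2$, and sum. The values of $k$ are distinct, and $2\sqrt{\bar E_i\bar E_k}\le\bar E_i+\bar E_k$, so the first terms total at most $CD$. Since $k-j=s$, the second terms also total at most $CD$. Finally, $g_j$ is nondecreasing, so
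$$\sum_{j\le N}g_j\le2\sum_{0\le s\le N/2}g_{N-2s}\le CD.$$
By (5) and Lemma 4, $\sup_\theta\mathrm{Reg}_T\ge cS_T-C$. Since $S_T\ge c\log T$, the lower bound follows. ∎

## 4. From estimation to control

### The policy

Fix tuning constants $M\ge2$, $M_1>1$ and $\kappa\in(0,1)$. Put $b=M_1+2$. Let $\xi_t$ be i.i.d. uniform on the unit ball of $\mathbb R^m$, and let $\mathcal F_t=\sigma(w_1,\dots,w_{t-1},\xi_1,\dots,\xi_t)$.

Epoch $k$ starts with a gain $\hat K_k$ and an amplitude $\sigma_k\in(0,1]$. Initially $\hat K_0=K^\circ$. Play
$$u_t=\hat K_kx_t+\sigma_k\xi_t.$$
At the first time in the epoch with $|x_t|>M^k$, *abort*: play $u_t=K^\circ x_t$ from that time to the end of the epoch.

Call $t$ *usable* if the epoch has not been aborted and $|x_t|\le M_1$. Put $z_t=(x_t,\xi_t)$. At usable times, $|(1,z_t)|\le b$ and
$$x_{t+1}=\Gamma_kz_t+w_t,\qquad \Gamma_k=[A+B\hat K_k,\ \sigma_kB].\tag{11}$$
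For an affine function $q(z)=\alpha_0+\alpha^\top z$, put $\|q\|=|(\alpha_0,\alpha)|$. Define the observable event
$$\mathcal X_k=\Big\{\sum_{t\in I_k\text{ usable}}q(z_t)^2\ge\kappa2^k\|q\|^2\ \text{ for all affine }q\Big\}.$$

If $\mathcal X_k$ fails, set $\hat K_{k+1}=K^\circ$. Otherwise, compute an estimate $\hat\Gamma_k=[\hat\Gamma^x,\hat\Gamma^\xi]$ as in Section 5, and put
$$\tilde B=\hat\Gamma^\xi/\sigma_k,\qquad \tilde A=\hat\Gamma^x-\tilde B\hat K_k.$$
Let $\hat\theta_{k+1}$ be a point of $\Theta$ nearest to $(\tilde A,\tilde B)$, and set $\hat K_{k+1}=K_{\hat\theta_{k+1}}$. Since $\Theta$ and the gains are bounded, on $\mathcal X_k$ we have
$$\|\hat\theta_{k+1}-\theta\|\le C\min(\|\hat\Gamma_k-\Gamma_k\|,1)/\sigma_k.\tag{12}$$

**Proposition 6.** Take $M,M_1$ sufficiently large, and then $\kappa$ sufficiently small. Suppose that $0<\rho_k\le C2^{-ck}$ and that, for every $p\ge1$,
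$$\mathbb E\big[\|\hat\theta_{k+1}-\theta\|^p;\mathcal X_k\big]\le C_p\rho_k^{p/2},\qquad \mathbb E\sigma_{k+1}^2\le C\big(\rho_k+\mathbb P(\mathcal X_k^c)\big).\tag{13}$$
Then $\mathrm{Reg}_T\le C\big(1+\sum_{2^k\le T}2^k\rho_k\big)$.

*Proof.* Call a sequence of events *negligible* if its probabilities are $O(2^{-pk})$ for every $p$, uniformly in $\theta$.

*Stability.* Put $\bar w_k=\max_{t<2^{k+1}}|w_t|$. For all $t\le2^{k+1}$,
$$|x_t|\le C_0(M^k+\bar w_k),\tag{14}$$
with $C_0$ independent of $M$. To see this, consider the last non-aborted time $s<t$. We have $|x_s|\le M^k$, and from time $s+1$ the state evolves under the stable matrix $A+BK^\circ$.

Choose $\varepsilon_2>0$ such that $A+BK_{\theta'}$ is stable whenever $\theta,\theta'\in\Theta$ and $\|\theta'-\theta\|\le\varepsilon_2$. For $k\ge1$, let $\mathcal G_k$ be the event that both of the following hold:

- $\bar w_k\le M^{k-1}$;
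- either $\mathcal X_{k-1}$ fails or $\|\hat\theta_k-\theta\|\le\varepsilon_2$.

By (13) and the moment assumption, $\mathcal G_k^c$ is negligible.

On $\mathcal G_k$, (14) gives $|x_{2^k}|\le2C_0M^{k-1}$. Up to and including a possible abort time,
$$|x_t|\le C\lambda^{t-2^k}|x_{2^k}|+Y_t,\qquad Y_t=C\sum_{s=2^k}^{t-1}\lambda^{t-s}(1+|w_s|).\tag{15}$$
The right side is at most $C_1M^{k-1}$, with $C_1$ independent of $M$. Take $M\ge C_1$. Then there is no abort on $\mathcal G_k$, and (15) holds through $t=2^{k+1}$.

We next show that
$$\sup_t\mathbb E|x_t|^4\le C.\tag{16}$$
The contribution of $\mathcal G_k^c$ is bounded by (14), Cauchy–Schwarz and negligibility. The $Y_t$ have uniformly bounded fourth moments. On $\mathcal G_k$, (15) gives $|x_{2^{k+1}}|\le C+Y_{2^{k+1}}$, because $\lambda^{2^k}M^k$ is bounded. This proves (16) at epoch boundaries. A second application of (15) proves it at all times.

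*Excitation.* Let $n=2^k$. The Marcinkiewicz–Zygmund moment inequality shows that $\sum_{I_k}Y_t\le C(2+\mathbb E|w|)n$ outside a negligible event. For large $M_1$, at most $n/8$ times then have $Y_t>M_1-1$. On $\mathcal G_k$, the first term of (15) exceeds 1 at only $O(k)$ times. Thus, outside a negligible event, at least $3n/4$ times are usable.

Fix $q(z)=\alpha_0+\alpha^\top z$ with $\|q\|=1$, and let $\kappa'\le1/4$. Consider the event
$$\{|z_t|\le b,\ |q(z_t)|\le2\kappa'\}.$$
It is empty if $|\alpha|\le1/(4b)$. Otherwise it confines $z_t$ to a slab of half-width at most $8b\kappa'$. Given $\mathcal F_{t-1}$, the vector $z_t$ is a translate of $(w_{t-1},\xi_t)$. By (3), the conditional probability of the event is at most $1/8$ when $\kappa'$ is small.

By Azuma's inequality, the event occurs at most $n/4$ times in the epoch, except with probability $e^{-cn}$. Take a union bound over a finite $(\kappa'/b)$-net of unit affine functions. Outside a negligible event, every unit $q$ then satisfies $|q(z_t)|\ge\kappa'$ at $n/2$ or more usable times. Hence $\mathcal X_k^c$ is negligible when $\kappa\le\kappa'^2/2$.

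The choice of $M$ did not use $f$. The choices of $M_1$ and $\kappa$ used it only through $\mathbb E|w|$ and (3). This proves the uniformity claim made after Theorem 3.

*Regret.* The gain used at $t\in I_k$ is bounded, and equals $K_{\hat\theta_k}$ on $\mathcal X_{k-1}\cap\mathcal G_k$. The map $\theta\mapsto K_\theta$ is Lipschitz on $\Theta$. By (13), the fourth moment of the gain error is therefore at most $C(\rho_{k-1}^2+16^{-k})$. Cauchy–Schwarz, (16) and the bound on $\mathbb E\sigma_k^2$ give
$$\mathbb E|\eta_t|^2\le C(\rho_{k-1}+4^{-k}).$$
Sum over $t$ and apply (2). ∎

If $\rho_k$ is nonincreasing and we choose $\sigma_k^2=\min(\rho_k,1)$, then (12) reduces (13) to
$$\mathbb E\big[\min(\|\hat\Gamma_k-\Gamma_k\|,1)^p;\mathcal X_k\big]\le C_p\rho_k^p\qquad(p\ge1).\tag{17}$$

## 5. The estimators

Fix an epoch and condition on $\mathcal F_{2^k}$. Write $n=2^k$, $\Gamma=\Gamma_k$, $\mathcal X=\mathcal X_k$ and $y_t=x_{t+1}$. Sums, products and constraints indexed by $t$ range over usable times. Bounded values of $k$ only affect the constants in (13) and (17), so we may take $k$ large.

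### 5.1 Predictable bins

Put $\gamma=\kappa/(8b)$. Partition $\{|z|\le b\}$ into $N_0$ fixed cells of diameter at most $\zeta$, where $0<\zeta\le\gamma$ is a constant. The *bin* of a cell is the set of usable times at which $z_t$ lies in that cell. Call a bin *full* if it has at least
$$n_1=\lceil\kappa n/(4b^2N_0)\rceil$$
elements.

Membership of $t$ in a bin is $\mathcal F_t$-measurable. By Doob's optional skipping theorem, the innovations at the successive times of a fixed bin are i.i.d. with density $f$, if we continue the sequence with independent copies when the bin ends. Call the first $n_1$ of them the *sample* of the bin. For a full bin, the sample consists of actual innovations. We take union bounds over all $N_0$ samples, and never condition on a bin being full.

**Lemma 7.** On $\mathcal X$, the following hold.

1. If $\|q\|=1$ and $\sum_tq(z_t)\ge0$, then $q(z_t)\ge\gamma$ throughout some full bin.
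2. For every unit vector $\alpha$, we have $|\alpha^\top z_t|\ge\gamma$ throughout some full bin.
3. For every unit vector $\alpha$, there are $\mu\in\mathbb R$ and full bins $J_\pm$ such that $\pm(\alpha^\top z_t-\mu)\ge\gamma$ on $J_\pm$.

*Proof.* Since $|q(z_t)|\le b$, we have $\sum_t|q(z_t)|\ge\kappa n/b$. Hence $\sum_tq(z_t)_+\ge4\gamma n$. Times with $q(z_t)<2\gamma$ contribute at most $2\gamma n$ to this sum. At least $2\gamma n/b=\kappa n/(4b^2)$ times therefore have $q(z_t)\ge2\gamma$. Some cell contains $n_1$ of them. Since $q$ is 1-Lipschitz, $q\ge\gamma$ on that cell. This proves part 1.

For part 2, apply part 1 to one of $\pm\alpha^\top z$. For part 3, let $\mu$ be the average of the $\alpha^\top z_t$. Apply part 1 to the normalizations of $\pm(\alpha^\top z-\mu)$, whose norms are at least one. ∎

### 5.2 Linear programming: proof of Theorem 3(a)

Fix $i$. Put $q^*(z)=e_i+\nu_i^\top\Gamma z$ and $\epsilon_t=\nu_i^\top w_t-e_i\ge0$. Over affine functions $\hat q$, maximize $\sum_t\hat q(z_t)$ subject to $\hat q(z_t)\le\nu_i^\top y_t$.

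The function $q^*$ is feasible. Let $\hat q\ne q^*$ be feasible with at least the same objective value. Apply Lemma 7(1) to $q=(\hat q-q^*)/\|\hat q-q^*\|$. On the resulting full bin $J$, feasibility gives
$$\|\hat q-q^*\|\le\min_{t\in J}\frac{\epsilon_t}{q(z_t)}\le\frac1\gamma\max_{J'\text{ full}}\ \min_{t\in J'}\epsilon_t.$$
This is the closed-loop version of the error decomposition in [8]. It also shows that the program has a maximizer on $\mathcal X$.

For $0<u\le1$, a union bound over the bin samples gives
$$\mathbb P(\mathcal X,\ \|\hat q-q^*\|>u)\le N_0\exp(-cn_1(\gamma u)^a).$$
The slopes of the $d$ solutions determine $\hat\Gamma$, because the $\nu_i$ form a basis. Integrating the tail proves (17) with $\rho_k=2^{-k/a}$. Proposition 6 completes the proof. ∎

### 5.3 Convex support: proof of Theorem 3(b)

Let $\hat\Gamma$ be any point of the membership set
$$\mathcal M=\{\Gamma':y_t-\Gamma'z_t\in W\text{ for all usable }t\}.$$
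This set is convex and contains $\Gamma$. Choose $\zeta\le\gamma$ so that $4C_W\zeta\le c_W\gamma$. Fix a finite $\zeta$-net $\mathcal V$ in the annulus $\{\gamma\le|v|\le b\}\subset\mathbb R^d$.

Suppose $\mathcal M$ has a point at distance at least $u\in(0,1]$ from $\Gamma$. By convexity, there is $\Delta$ with $\|\Delta\|=1$ and $w_t-u\Delta z_t\in W$ at all usable times.

Apply Lemma 7(2) to a top right singular vector of $\Delta$. It gives a full bin on which $|\Delta z_t|\ge\gamma$. Some $v\in\mathcal V$ satisfies $|\Delta z_t-v|\le2\zeta$ throughout that bin. Its whole sample therefore avoids
$$W\setminus(uv+W+2\zeta u\mathbb B).$$
By (4), this set has volume at least $c_W\gamma u-2C_W\zeta u\ge c_W\gamma u/2$. Its probability is thus at least $cu$. A union bound over bins and $v$ gives
$$\mathbb P\Big(\mathcal X,\ \sup_{\Gamma'\in\mathcal M}\|\Gamma'-\Gamma\|>u\Big)\le Ce^{-cnu}.\tag{18}$$
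Hence (17) holds with $\rho_k=2^{-k}$, and Proposition 6 gives regret $O(\log T)$. ∎

This proof uses the inequality defining $\mathcal X$ only for linear $q$. Thus, for bounded predictable regressors with $\sum_tz_tz_t^\top\succeq\kappa nI$, the membership set shrinks at rate $1/n$ for every convex body. For the Euclidean ball in dimension $d\ge2$, this improves the exponent $2/(d+1)$ of [19].

### 5.4 A general known law: the upper bound in Theorem 1

We use a Bayes-type estimator, following the approach of Ibragimov and Has'minskii [9]. Let $\mathcal B$ be a fixed ball containing the unit neighborhood of every possible $\Gamma$. Let $\hat\Gamma$ be the entrywise median of the probability measure
$$\Pi(d\Gamma')\ \propto\ \mathbf 1_{\mathcal B}(\Gamma')\prod_tf(y_t-\Gamma'z_t)^{1/2}\,d\Gamma'.$$
Set $\hat\Gamma=0$ if this measure cannot be normalized.

Let $Z(\Delta)$ and $V(\Delta)$ be as in Lemma 5, with $v_t=\Delta z_t$ at usable times and $v_t=0$ otherwise. The density of $\Pi$ at $\Gamma+\Delta\in\mathcal B$ is proportional to $\sqrt{Z(\Delta)}$. Its normalizing integral is almost surely finite, because $\mathbb E\sqrt Z\le1$.

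Put $\Phi(\Delta)=\sup_{|z|\le b}\varphi(\Delta z)$. Clearly $V(\Delta)\le n\Phi(\Delta)$. We claim that, on $\mathcal X$,
$$V(\Delta)\ge cn\min(\Phi(\Delta),1).\tag{19}$$
Fix an integer $j>b/\gamma$ and a number $0<\varepsilon<\min(\Phi(\Delta),1)$. Consider the symmetric convex set
$$S=\{z:\varphi(\Delta z)\le c_0\varepsilon/j^2\}.$$
If $S$ contained $(b/j)\mathbb B$, then every $|z|\le b$ would satisfy
$$c_0\min(\varphi(\Delta z),1)\le h(\Delta z)^2\le j^2h(\Delta z/j)^2\le c_0\varepsilon.$$
This contradicts the choice of $\varepsilon$. By separation and symmetry, $S$ therefore lies in a slab $\{|\alpha^\top z|\le b/j\}$ with $|\alpha|=1$. By Lemma 7(2), some full bin has all its regressors outside $S$. Each of its times contributes at least $c_0^2\varepsilon/j^2$ to $V$. This proves (19).

Put $\mathcal C_\varepsilon=\{\Delta:\Phi(\Delta)\le\varepsilon\}$, $N_1=d(d+m)$ and $V_n=\operatorname{vol}\mathcal C_{1/n}$. Each $\mathcal C_\varepsilon$ is a bounded convex neighborhood of zero. For $y\ge1$, convexity gives $\mathcal C_{y\varepsilon}\subset y\,\mathcal C_\varepsilon$. Consequently,
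$$\operatorname{vol}\mathcal C_{y\varepsilon}\le y^{N_1}\operatorname{vol}\mathcal C_\varepsilon,\qquad V_n\ge cn^{-N_1}.$$
For $1\le y\le n$, Lemma 5, (19) and a decomposition into dyadic shells give
$$\begin{aligned}\mathbb E\Big[\int_{(\mathcal B-\Gamma)\setminus\mathcal C_{y/n}}\sqrt{Z(\Delta)}\,d\Delta;\ \mathcal X\Big]&\le V_n\sum_{i\ge0}(2^{i+1}y)^{N_1}e^{-c2^iy}+Ce^{-cn}\\&\le CV_ne^{-c'y}.\end{aligned}\tag{20}$$

Next we bound the normalizing integral from below. For large $n$, we have $\mathcal C_{1/n}\subset\mathcal B-\Gamma$. Let $0<\beta<1$. Lemma 5 gives $\mathbb E(1-\sqrt{Z(\Delta)})^2\le2\beta$ on $\mathcal C_{\beta/n}$. By Jensen's and Markov's inequalities, the average of $\sqrt Z$ over this set is at least $1/2$, except with probability $8\beta$. In that case the normalizing integral is at least $\beta^{N_1}V_n/2$.

Together with (20), this shows that the probability that $\mathcal X$ holds but $\Pi(\Gamma+\mathcal C_{y/n})>1/2$ fails is at most
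$$8\beta+C\beta^{-N_1}e^{-c'y}.$$
Take $\beta=e^{-c'y/(N_1+1)}$. Every $\Delta\in\mathcal C_{y/n}$ has $\|\Delta\|\le r(y/n)\le y\,r(1/n)$. By the definition of the median,
$$\mathbb P\big(\mathcal X,\ \|\hat\Gamma-\Gamma\|>Cy\,r(1/n)\big)\le Ce^{-cy}\qquad(1\le y\le n).$$
Integration bounds the left side of (17) by $C_pr(1/n)^p+Ce^{-cn}$. The second term is absorbed because $r(1/n)\ge c/n$.

Thus (17) holds with $\rho_k=r(2^{-k})$. Proposition 6 and Lemma 4 give $\mathrm{Reg}_T\le CS_T$. This completes the proof of Theorem 1. ∎

### 5.5 An unknown law: proof of Theorem 3(c)

At the true parameter, the residuals have the same distribution in every bin. We test this using half-lines. The fact that threshold tests lose only a logarithm in Hellinger distance is known [16], and we prove the version we need. Adaptation to the Hellinger modulus for i.i.d. data is studied in [4, 5].

For distribution functions, define
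$$\operatorname{dist}(F,G)=\sup_y\max\Big\{\big|\sqrt{F(y)}-\sqrt{G(y)}\big|,\ \big|\sqrt{1-F(y)}-\sqrt{1-G(y)}\big|\Big\}.$$
Fix a coordinate $i$, with noise density $f_i$, distribution function $F$ and true row $\psi^*$ of $\Gamma$. Let $h_i$, $\varphi_i=-\log(1-h_i^2)$ and $r_i$ be the corresponding one-dimensional quantities.

For a full bin $J$, let $\hat F_{J,\psi}$ be the empirical distribution function of $(y_t)_i-\psi^\top z_t$ over its first $n_1$ times. Put $\tau=k/\sqrt n$ and
$$\mathcal S_i=\{\psi:\operatorname{dist}(\hat F_{J,\psi},\hat F_{J',\psi})\le4\tau\text{ for all full bins }J,J'\}.$$
Choose row $i$ of $\hat\Gamma$ in $\mathcal S_i$, or take it to be zero if $\mathcal S_i$ is empty. On $\mathcal X_k$, let $\sigma_{k+1}^2$ be $\max_i\operatorname{diam}\mathcal S_i$, clipped to $[4^{-k},1]$. Otherwise put $\sigma_{k+1}=1$. Start with $\sigma_0=1$.

A binomial proportion $\hat s$, with mean $s$ and $n_1$ trials, satisfies
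$$\mathbb P(|\sqrt{\hat s}-\sqrt s|>u)\le2e^{-n_1u^2}$$
by [15]. Apply this with $u=\tau/2$ to both tails at the quantiles of levels $j/n$, and interpolate by monotonicity. Outside an event of probability $Cne^{-ck^2}$, which is negligible, every full bin satisfies
$$\operatorname{dist}(\hat F_{J,\psi^*},F)\le\tau.\tag{21}$$
Assume that $\mathcal X$ and (21) hold.

*An inner bound on $\mathcal S_i$.* Put $s=b|\psi-\psi^*|$, and suppose $s<r_i(\tau^2/2)$. Then
$$\hat F_{J,\psi^*}(y-s)\le\hat F_{J,\psi}(y)\le\hat F_{J,\psi^*}(y+s).$$
The triangle inequality in $L^2$ gives $\operatorname{dist}(F(\cdot\pm s),F)\le\sqrt2\,h_i(s)\le\tau$. Hence $\operatorname{dist}(\hat F_{J,\psi},F)\le2\tau$ for every full bin, so $\psi\in\mathcal S_i$. In particular,
$$\operatorname{diam}\mathcal S_i\ge c\,r_i(\tau^2).\tag{22}$$

*An outer bound on $\mathcal S_i$.* Let $\psi=\psi^*+u\alpha\in\mathcal S_i$, with $u>0$ and $|\alpha|=1$. Take $\mu,J_\pm$ from Lemma 7(3). Put $s=2\gamma u$ and $y'=y-u(\mu-\gamma)$. For every $y$,
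$$\hat F_{J_+,\psi}(y')\ge\hat F_{J_+,\psi^*}(y+s),\qquad \hat F_{J_-,\psi}(y')\le\hat F_{J_-,\psi^*}(y).$$
By (21) and the definition of $\mathcal S_i$, it follows that $\operatorname{dist}(F(\cdot+s),F)\le6\tau$.

Write $f_+=f_i(\cdot+s)$. Log-concavity makes the likelihood ratio of $f_+$ and $f_i$ monotone. Thus, for $0<v<1$, the set $A_v=\{\sqrt{f_i}<(1-v)\sqrt{f_+}\}$ is a half-line, up to a set that is null under both laws. Therefore
$$v\Big(\int_{A_v}f_+\Big)^{1/2}\le\Big(\int_{A_v}f_+\Big)^{1/2}-\Big(\int_{A_v}f_i\Big)^{1/2}\le6\tau.$$
Splitting the next integral at $v=n^{-1/2}$ gives
$$\int_{f_+>f_i}(\sqrt{f_+}-\sqrt{f_i})^2=\int_0^12v\Big(\int_{A_v}f_+\Big)dv\le\frac1n+72\tau^2\log\sqrt n.$$
The same argument applies with the two densities exchanged, so $h_i(s)^2\le Ck\tau^2$. For large $k$, this implies $\varphi_i(s)\le Ck\tau^2$. By Lemma 4(2),
$$|\psi-\psi^*|\le Ck\,r_i(\tau^2).\tag{23}$$

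*Conclusion.* Independence gives $\varphi(v)=\sum_i\varphi_i(v_i)$ for $\varphi=-\log(1-h^2)$. Hence $r\asymp\max_ir_i$. Put $\bar r_k=r(k^22^{-k})$, which is nonincreasing for $k\ge3$.

Outside a negligible event, (23) gives, on $\mathcal X_k$,
$$\|\hat\Gamma_k-\Gamma_k\|\le Ck\bar r_k,\qquad \sigma_{k+1}^2\le Ck\bar r_k.$$
Outside a negligible event we also have $\sigma_k^2\ge c\bar r_k$. This follows from (22) in the preceding epoch if $\mathcal X_{k-1}$ holds, and from $\sigma_k=1$ otherwise. By (12), on $\mathcal X_k$ and outside these events,
$$\|\hat\theta_{k+1}-\theta\|^2\le Ck^2\bar r_k\le Ck^4r(2^{-k}).$$
Thus (13) holds with $\rho_k=(k+1)^4r(2^{-k})$. The negligible events are absorbed because $\Theta$ and $\sigma_k$ are bounded and $\rho_k\ge c2^{-k}$. Proposition 6 and Lemma 4 give regret at most $C(\log T)^4S_T$. ∎

## 6. Proof of Corollary 2

The general bounds follow from Theorem 1 and Lemma 4(3).

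Finite Fisher information in a unit direction $e$ means that $\sqrt f$ has a weak derivative in $L^2$ in that direction. Equivalently, $h(se)\le Cs$ for all $s>0$. In that case $\omega(\varepsilon)\ge c\sqrt\varepsilon$, so $S_T\asymp\sqrt T$.

Conversely, suppose $\omega(\varepsilon)$ is not $o(\sqrt\varepsilon)$. Then there are nonzero $v_j\to0$ with $h(v_j)\le C|v_j|$. Along a subsequence, $v_j/|v_j|\to e$. Continuity and subadditivity give
$$h(se)=\lim_jh\big(\lfloor s/|v_j|\rfloor v_j\big)\le Cs.$$
Hence infinite information in every direction implies $S_T=o(\sqrt T)$.

If $f$ is supported on a convex body $W$ and bounded below there, then (4) gives
$$h(v)^2\ge\tfrac12\mathbb P(w\notin W+v)\ge c\min(|v|,1).$$
Together with Lemma 4(3), this gives $\omega(\varepsilon)\asymp\varepsilon$, which proves the first row of the table.

For a Gamma density of shape $a\ge1$, direct integration gives, as $s\downarrow0$,
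$$h(s)^2\asymp\begin{cases}s^a,&1\le a<2,\\ s^2\log(1/s),&a=2,\\ s^2,&a>2.\end{cases}$$
Hellinger affinities multiply over independent coordinates. The corresponding moduli are therefore of order $\varepsilon^{1/a}$, $\sqrt{\varepsilon/\log(1/\varepsilon)}$ and $\sqrt\varepsilon$. Summing at $\varepsilon=1/t$ gives the remaining rows. ∎

**Scope.** Theorem 1 is sharp in the horizon. We have not optimized the dependence on dimension, and we make no computational claim for the estimators of Sections 5.4 and 5.5. We do not know whether the logarithmic factor in Theorem 3(c) can be removed.
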